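\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{namedtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\card}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}

\title{Noether's problem and Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

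\begin{document}

\begin{abstract}
By two theorems of Serre, the failure of Noether's problem over $\QQ$
for certain $2$-groups $P$ extends to all finite groups having $P$ as
a Sylow subgroup. We show that this is not a general phenomenon, over
any field of characteristic zero. There is a group $G$ of order
$2^{10}\cdot3$ such that the invariant field $\QQ(G)$ is rational,
although the Sylow $2$-subgroups of $G$ have non-zero Bogomolov
multiplier. We also solve Noether's problem over $\QQ$ for the
reflection group $G(8,8,3)$, whose Sylow $2$-subgroup has no generic
polynomial over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, fields have characteristic zero. A finite group $G$ acts
on the field $k(x_g:g\in G)$ by translating the indices, and we write
$k(G)$ for the fixed field. \emph{Noether's problem} asks whether
$k(G)$ is \emph{rational}, that is, purely transcendental, over $k$. A
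weaker requirement is that $k(G)$ be \emph{retract rational} in the
sense of Saltman. It holds exactly when $G$ has a generic polynomial
over $k$ (see \cite[Theorem~1.2]{Kang2012}), and it follows from stable
rationality. For example, $\QQ(C_8)$ is not retract rational
\cite{Saltman1982}. Some negative answers depend on nothing more than
a Sylow subgroup.

\begin{namedtheorem}[Serre {\cite[Theorems~33.16 and 34.7]{GMS}}]
Let $G$ be a finite group whose Sylow $2$-subgroups are cyclic of
order at least $8$, or generalized quaternion of order $16$. Then
$\QQ(G)$ is not stably rational over $\QQ$.
\end{namedtheorem}

This leads to the following question.
\begin{quote}
\emph{Let $P$ be a Sylow subgroup of $G$, and suppose that $k(G)$ is
rational over $k$. Is $k(P)$ rational, or at least retract rational,
over $k$?}
\end{quote}
Saltman \cite[Theorem~3.1]{Saltman1982} proved that $k(P)$ is retract
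rational if $P$ has a normal complement in $G$. Over $\CC$, the
standard obstruction to retract rationality is the \emph{Bogomolov
multiplier} $B_0(G)$, the group of classes in $H^2(G,\QQ/\ZZ)$ which
vanish on all abelian subgroups \cite{Bogomolov}. Its $p$-part embeds
into the multiplier of a Sylow $p$-subgroup, and the image was
described in special cases by Kang \cite{Kang2014} and Moravec
\cite{Moravec}. Such results cannot decide the question, because
$B_0(G)=0$ does not make $\CC(G)$ rational. We know of no place where
the question is formally posed, and of no earlier counterexample. We
answer it in the negative, over all fields of characteristic zero at
once.

Let
\[
N\coloneqq\{(a_1,a_2,a_3)\in(\ZZ/8)^3:a_1+a_2+a_3=0\}\cong C_8\times C_8.
\]
Given a finite group $\Gamma$ with a homomorphism
$\chi\colon\Gamma\to(\ZZ/8)^\times$, we put
\[
G_\Gamma\coloneqq N\rtimes(S_3\times\Gamma),
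\]
where $S_3$ permutes the coordinates and $\Gamma$ acts by scalars
through $\chi$. For the dihedral group $\Gamma=D_8$ of order $8$, we
always take $\chi$ to be surjective.

\begin{maintheorem}\label{thm:main}\hfill
\begin{enumerate}
\item Let $G\coloneqq G_1=N\rtimes S_3$, of order $384$, and let
$P\cong C_8\wr C_2$ be a Sylow $2$-subgroup. Then $\QQ(G)$ is rational
over $\QQ$, but $\QQ(P)$ is not retract rational.
\item Let $G\coloneqq G_{D_8}$, of order $3072$, and let $P$ be a Sylow
$2$-subgroup. Then $B_0(P)\ne0$. For every field $k$ of characteristic
zero, $k(G)$ is rational over $k$, but $k(P)$ is not retract rational.
\end{enumerate}
\end{maintheorem}

In both cases $P$ has index $3$. The first group is the complex
reflection group $G(8,8,3)$, so its invariant field is rational over
$\QQ(\zeta_8)$ by the theorem of Chevalley, Shephard and Todd. The
content of (i) is that the root of unity can be dispensed with for
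$G$, but not for $P$.

The proof has a geometric and a cohomological part. In
Section~\ref{sec:triples} we consider the norm one torus of a
biquadratic extension, the standard example of a non-rational torus,
and show that its unordered triples of points, taken up to
translation, form a rational variety (Theorem~\ref{thm:triples}). In
Section~\ref{sec:main} we connect this variety with $k(G_\Gamma)$ by
two torsors. Each of them is killed both by $3$ and by a power of $2$,
and is therefore generically trivial. It follows that $k(G_\Gamma)$ is
always rational over $k(\Gamma)$ (Theorem~\ref{thm:relative}).

The last section contains an application to generic polynomials and
records the cases which we leave open.

\section{Triples of points on a torus}\label{sec:triples}

Let $F$ be a field, and let $V=\langle\sigma,\tau\rangle$ be a Klein
four-group. A continuous homomorphism
$\rho\colon\Gal(\overline F/F)\to V$, surjective or not, defines a
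$V$-Galois algebra $M$ over $F$. Let $Q\coloneqq R_{M/F}\Gm$ be its
multiplicative group, and let $T\le Q$ be the kernel of the norm. The
character modules of $Q$ and $T$ are $\ZZ[V]$ and $\ZZ[V]/\ZZ\nu$,
where $\nu\coloneqq(1+\sigma)(1+\tau)$ and the Galois group acts
through $\rho$. We write $T^3/T$ for the quotient of $T^3$ by the
diagonal subgroup. The group $S_3$ acts faithfully on it by permuting
the factors.

We will view $T$ as an open part of an intersection of two quadrics.
Such models of three-dimensional tori appear in the work of
Kunyavski\u{\i} \cite{Kunyavskii}; see also \cite{HT}. Passing from
three points on two quadrics to the fourth point in their plane is a
classical construction. What matters here is that it commutes with
translations.

\begin{theorem}\label{thm:triples}
The variety $(T^3/T)/S_3$ is $F$-birational to the Grassmannian
$\Gr(2,5)$. In particular, $F(T^3/T)^{S_3}$ is rational over $F$.
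\end{theorem}

\begin{proof}
Let $E\coloneqq M^{\sigma}$, a quadratic étale algebra over $F$. The
equation $x\sigma(x)=y\tau(y)$, with $x\in M$ and $y\in E$, takes place
in $E$. It therefore defines an intersection of two quadrics
\[
X\subseteq\PP(M\oplus E)\cong\PP^5_F .
\]

\emph{Step 1: $T$ is an open subset of $X$.}

Let $X^\circ\subseteq X$ be the locus where $x$ and $y$ are invertible.
It is a subgroup of $(Q\times R_{E/F}\Gm)/\Gm$, so it acts on $\PP^5$
by projective linear maps preserving $X$. Over $\overline F$ we may
write $x=(x_1,x_2,x_3,x_4)$ and $y=(y_1,y_1,y_2,y_2)$ in such a way
that $X$ is given by
\[
x_1x_2=x_3x_4=y_1y_2 .
\]
The map $(x:y)\mapsto x/y$ is a homomorphism $X^\circ\to T$ defined
over $F$. It is an isomorphism, since over $\overline F$ it has the
inverse
\[
(t_1,t_2,t_3,t_4)\longmapsto(x_1:x_2:x_3:x_4:y_1:y_2)
=(t_1:t_2:t_1t_2t_3:t_1t_2t_4:1:t_1t_2).
\]
We identify $X^\circ$ with $T$ and denote its neutral element by
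$e\in X(F)$. If one coordinate of a point of $X$ vanishes, then so do
all three products. Hence $X\setminus T$ is geometrically a union of
eight planes. It follows that $X$ is a complete intersection of
dimension $3$ and degree $4$, and it is smooth along $T$.

\emph{Step 2: planes through $e$.}

Call a plane $\Pi\subseteq\PP^5_{\overline F}$ \emph{good} if the
scheme $\Pi\cap X$ consists of four reduced points, all lying in $T$.
This is an open condition defined over $F$. A general plane misses the
surface $X\setminus T$, so good planes exist by Bertini's theorem. No
three of the four points on a good plane are collinear, for a line
containing three points of $X$ lies on both quadrics.

Translates of good planes under $T$ are good, so some good plane
contains $e$. The planes through the rational point $e$ are
parametrized by $\Gr(2,5)$, and the good ones form a dense open
$F$-subvariety $\Omega$, of dimension $6$. Let
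\[
Z\coloneqq\bigl\{(\Pi,p_1,p_2,p_3)\in\Omega\times T^3:
\Pi\cap X=\{e,p_1,p_2,p_3\}\bigr\}.
\]
Then $Z\to\Omega$ is an $S_3$-torsor. In particular, every component of
$Z$ has dimension $6$.

\emph{Step 3: the map $f\colon Z\to T^3/T$ given by $(p_1,p_2,p_3)$ is
birational.}

Suppose that two geometric points $(\Pi,p_1,p_2,p_3)$ and
$(\Pi',p'_1,p'_2,p'_3)$ have the same image. Then $p_i'=tp_i$ for some
$t\in T$ and $i=1,2,3$. Since the three points span the plane, we get
$\Pi'=t\Pi$. Comparing the remaining points of $\Pi'\cap X$ and
$t(\Pi\cap X)$ gives $te=e$. Thus $t=e$, and $f$ is injective.

The torus $T^3/T$ is irreducible of dimension $6$. Hence every
component of $Z$ dominates it, and by injectivity there is only one
component. An injective dominant morphism is birational in
characteristic zero. Finally, $f$ is $S_3$-equivariant, so
$(T^3/T)/S_3$ is birational to $Z/S_3=\Omega$.
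\end{proof}

The use of tori in Noether's problem for $C_8$ goes back to
Voskresenski\u{\i}, Endo--Miyata and Lenstra; see \cite{Lenstra} and
\cite[Theorem~2.9]{Kang2012}. We need an explicit form of this
connection which applies to twisted forms as well.

\begin{lemma}\label{lem:resolution}
Let $\mu$ be an $F$-group which becomes cyclic of order $8$ over
$\overline F$. For a suitable $\rho$, there are a torus $T'$ and exact
sequences
\begin{equation}\label{eq:sequences}
1\to\mu\to Q\to T'\to1,
\qquad
1\to\Gm\to T'\to T\to1 .
\end{equation}
Moreover, the squaring map of $\Gm$ extends to a homomorphism
$T'\to\Gm$.
\end{lemma}

\begin{proof}
Identify $V$ with $(\ZZ/8)^\times$ by $\sigma\mapsto3$ and
$\tau\mapsto-1$, and let $\rho$ describe the Galois action on the
character group $\ZZ/8$ of $\mu$. The identification extends to a
surjective ring homomorphism $\ZZ[V]\to\ZZ/8$. Its kernel is the ideal
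$\mathfrak a\coloneqq(1+\tau,\sigma-3)$, because
$\ZZ[V]/\mathfrak a\cong\ZZ/(3^2-1)$. Taking for $T'$ the torus with
character module $\mathfrak a$, we obtain the first sequence.

Now let
\[
\beta\coloneqq(1+\tau)+(\sigma-3)=\sigma+\tau-2,
\qquad
\mathfrak b\coloneqq\ZZ[V]\beta\subseteq\mathfrak a .
\]
The trivial character of $V$ vanishes on $\beta$, while the other three
take the values $-2$, $-2$, $-4$. So the annihilator of $\beta$ is
$\ZZ\nu$, and $\mathfrak b$ is isomorphic to the character module of
$T$. The module $\mathfrak a/\mathfrak b$ is generated by the class of
$1+\tau$. This class is fixed by $\tau$, and it is fixed by $\sigma$
since
\[
(\sigma-1)(1+\tau)=(1+\tau)\beta\in\mathfrak b .
\]
Thus $\mathfrak a/\mathfrak b$ is a cyclic group of rank $4-3=1$ with
trivial action, that is, $\mathfrak a/\mathfrak b\cong\ZZ$. This gives
the second sequence. The invariant element $\nu\in\mathfrak a$ maps to
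twice the generator of $\mathfrak a/\mathfrak b$, which proves the last
assertion.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We use the \emph{no-name lemma} in the following form (see
\cite[\S3]{CTS}): if a finite group $G$ acts faithfully on an
irreducible $k$-variety $Y$ and linearly on a vector space $U$, then
$k(Y\times U)^G$ is rational over $k(Y)^G$.

\begin{theorem}\label{thm:relative}
For every field $k$ of characteristic zero, every finite group $\Gamma$
and every $\chi\colon\Gamma\to(\ZZ/8)^\times$, the field $k(G_\Gamma)$
is a rational extension of $k(\Gamma)$.
\end{theorem}

\begin{proof}
Write $G\coloneqq G_\Gamma$ and $F\coloneqq k(\Gamma)$. Let $W_0$ be
the two-dimensional irreducible representation of $S_3$. Then
$W\coloneqq k[\Gamma]\oplus W_0$ is a faithful representation of
$G/N=S_3\times\Gamma$, and it is a summand of $k[G/N]$. The subgroup
$N_0\coloneqq4N$ has order $4$ and is normal in $G$. Choose
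decompositions
\[
k[G]=k[G/N_0]\oplus U,
\qquad
k[G/N_0]=W\oplus U' .
\]
Over $\overline k$, every character of $N$ which is non-trivial on
$N_0$ occurs in $U$. These characters generate the character group of
$N$, so $N$ acts faithfully on $U$ and $G$ acts faithfully on
$W\oplus U$. By the no-name lemma, $k(G)$ is rational over
$k(W\oplus U)^G$, of transcendence degree
$\dim U'=95\card{\Gamma}-2\ge8$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
k(W\oplus U)^G(t_1,\dots,t_8)\quad\text{is rational over }F,
\end{equation}
where $t_1,\dots,t_8$ are indeterminates.

\emph{Step 1: twisting.}

Put
\[
K\coloneqq k(W)^{S_3\times\Gamma}=F(W_0)^{S_3},
\qquad
L\coloneqq F(W_0)^{S_2},
\]
so that $[L:K]=3$. For an $F$-group $D$ of multiplicative type, define
the $K$-group
\[
D^\flat\coloneqq R_{L/K}(D_L)/D_K .
\]
This is the twist of $D^3/D$ by the $S_3$-extension $F(W_0)/K$. Since
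$D^3/D\cong D^2$ functorially in $D$, the functor $D\mapsto D^\flat$ is
exact.

Let $\mu$ be the $F$-group $\ZZ/8$, on which the Galois group acts
through the extension $k(x_\gamma:\gamma\in\Gamma)/F$ and $\chi$. As
$3$ is invertible modulo $8$, the group $N$ maps isomorphically onto
the quotient of $(\ZZ/8)^3$ by the diagonal. Hence $\mu^\flat$ is the
twist of $N$ by the $(S_3\times\Gamma)$-extension $k(W)/K$. The twist
of $U$ is a $K$-vector space $\widetilde U$ with a faithful linear
action of $\mu^\flat$, and
\[
k(W\oplus U)^G=K(\widetilde U/\mu^\flat).
\]
Choose $Q$, $T'$ and $T$ for $\mu$ as in Lemma~\ref{lem:resolution}.
Then \eqref{eq:sequences} yields exact sequences
\begin{equation}\label{eq:flat}
1\to\mu^\flat\to Q^\flat\to (T')^\flat\to1,
\qquad
1\to\Gm^\flat\to (T')^\flat\to T^\flat\to1 .
\end{equation}

\emph{Step 2: for $D\in\{Q,\Gm\}$, the torus $D^\flat$ is $K$-rational,
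and $3\cdot H^1(K',D^\flat)=0$ for every field extension $K'/K$.}

The torus $\Gm^\flat$ is an open subset of the projective plane
$\PP(L)$ over $K$, and $Q^\flat$ is the Weil restriction of its base
change to $M\otimes_FK$. Both are therefore rational, of dimensions $2$
and $8$ respectively. The endomorphism $x\mapsto x^3/\mathrm N_{L/K}(x)$
of $R_{L/K}(D_L)$ is trivial on $D_K$. It induces a homomorphism
$D^\flat\to R_{L/K}(D_L)$ whose composite with the projection to
$D^\flat$ is the cubing map. So multiplication by $3$ on
$H^1(K',D^\flat)$ factors through $H^1(K',R_{L/K}(D_L))$, which is zero
by Hilbert's Theorem~90.

\emph{Step 3: $K(\widetilde U/\mu^\flat)(t_1,\dots,t_8)$ is rational
over $K((T')^\flat)$.}

Let $\widetilde U^\circ\subseteq\widetilde U$ be the dense open subset
on which $\mu^\flat$ acts freely, and let
\[
Y\coloneqq(\widetilde U^\circ\times Q^\flat)/\mu^\flat
\]
be the quotient by the diagonal action. Via the second projection, $Y$
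is an open subset of a vector bundle over
$Q^\flat/\mu^\flat=(T')^\flat$. Hence $K(Y)$ is rational over
$K((T')^\flat)$. Via the first projection, $Y$ is a $Q^\flat$-torsor
over $\widetilde U^\circ/\mu^\flat$. Its class over the function field
$K'\coloneqq K(\widetilde U/\mu^\flat)$ comes from $H^1(K',\mu^\flat)$
and is thus killed by $8$. By Step~2 it is also killed by $3$, so it is
zero. The generic fiber is therefore isomorphic to the rational torus
$Q^\flat_{K'}$, and $K(Y)\cong K'(t_1,\dots,t_8)$.

\emph{Step 4: $K((T')^\flat)$ is rational over $K(T^\flat)$.}

By Lemma~\ref{lem:resolution}, the squaring map of $\Gm^\flat$ extends
to a homomorphism $(T')^\flat\to\Gm^\flat$. In other words, the second
sequence in \eqref{eq:flat} splits after pushing out along the squaring
map. The class of the $\Gm^\flat$-torsor $(T')^\flat\to T^\flat$ is
therefore killed by $2$. At the generic point it is also killed by $3$.
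Hence the generic fiber is a trivial torsor, and it is rational by
Step~2.

\emph{Step 5: $K(T^\flat)$ is rational over $F$.}

By the description of $T^\flat$ as a twist, we have
\[
K(T^\flat)=F\bigl((T^3/T)\times W_0\bigr)^{S_3}.
\]
This field is rational over $F(T^3/T)^{S_3}$ by the no-name lemma, and
the latter is rational over $F$ by Theorem~\ref{thm:triples}. Steps~3,
4 and 5 together give \eqref{eq:goal}.
\end{proof}

We turn to the Sylow subgroups. The groups of order $64$ with non-zero
Bogomolov multiplier were determined by Chu, Hu, Kang and
Kunyavski\u{\i} \cite{CHKK}, so the next lemma is not new. We include
a direct proof. It uses the cohomology class which also underlies
Wang's counterexample to Grunwald's theorem.

\begin{lemma}\label{lem:B0}
The group $H\coloneqq\ZZ/8\rtimes_\chi D_8$ satisfies $B_0(H)\neq0$.
\end{lemma}

\begin{proof}
Let $\varepsilon\colon(\ZZ/8)^\times\to\ZZ/2$ be the homomorphism with
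kernel $\{\pm1\}$. Since units are odd, the formula
\[
u\cdot(a,z)\coloneqq\bigl(ua,\ z+\varepsilon(u)a/2\bigr)
\]
defines an action of $(\ZZ/8)^\times$ on
$A\coloneqq\ZZ/8\oplus\QQ/\ZZ$. Then $A\rtimes D_8$ is a central
extension of $H$ by $\QQ/\ZZ$; let $\alpha\in H^2(H,\QQ/\ZZ)$ be its
class.

For $\Delta\le D_8$, the restriction of $\alpha$ to
$\ZZ/8\rtimes\Delta$ vanishes if and only if the identity of $\QQ/\ZZ$
extends to a $\Delta$-invariant homomorphism $A\to\QQ/\ZZ$. The
extensions of the identity are the maps $(a,z)\mapsto z+ta/8$ with
$t\in\ZZ/8$, and invariance under $u$ means that
\[
t(u-1)+4\varepsilon(u)\equiv0\pmod 8 .
\]
For $u=3,5,7$ this congruence has the solution $t=2,1,0$ respectively.
There is no common solution, because $u=5$ forces $t$ to be odd and
$u=7$ forces it to be even. So $\alpha\neq0$, but $\alpha$ vanishes on
$\ZZ/8\rtimes\Delta$ whenever $\chi(\Delta)$ is cyclic. As $\ker\chi$
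is the center of $D_8$, this is the case for every abelian $\Delta$.
Each abelian subgroup of $H$ lies in some $\ZZ/8\rtimes\Delta$ with
$\Delta$ abelian, and therefore $\alpha\in B_0(H)$.
\end{proof}

It remains to quote three results of Saltman \cite{Saltman1982}, in the
form given in \cite[Lemma~3.4, Theorems~3.5 and 3.7]{Kang2012}, and one
of Bogomolov and Saltman (see \cite{Bogomolov} and
\cite[\S1]{Kang2014}).
\begin{enumerate}[(a)]
\item\label{fact:retract} If $k(A\rtimes H)$ is retract rational, then
so is $k(H)$.
\item\label{fact:product} Suppose that $k(A)$ and $k(H)$ are retract
rational. Then so is $k(A\times H)$. If $A$ is abelian and
$\gcd(\card A,\card H)=1$, then so is $k(A\rtimes H)$.
\item\label{fact:abelian} For abelian $A$, the field $\QQ(A)$ is
retract rational if and only if $A$ has no element of order $8$.
\item\label{fact:B0} If $k$ is algebraically closed and $k(H)$ is
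retract rational, then $B_0(H)=0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma\in\{1,D_8\}$. The group $D_8$ has a faithful irreducible
representation on $k^2$ with invariant ring $k[x^2+y^2,x^2y^2]$. By the
no-name lemma, $k(\Gamma)$ is rational over $k$ in both cases, and by
Theorem~\ref{thm:relative} so is $k(G_\Gamma)$.

A Sylow $2$-subgroup of $G_\Gamma$ is given by
$P\coloneqq N\rtimes(\langle s\rangle\times\Gamma)$, where
$s\coloneqq(1\,2)$. Put $H\coloneqq\ZZ/8\rtimes_\chi\Gamma$. Since $s$
fixes the third coordinate, the map
\[
\pi\colon P\to H,
\qquad
\bigl((a_1,a_2,a_3),s^i,\gamma\bigr)\mapsto(a_3,\gamma),
\]
is a homomorphism. It is split by
$(a,\gamma)\mapsto((-a,0,a),1,\gamma)$, so $P\cong\ker\pi\rtimes H$.

If $\Gamma=1$, then $H\cong C_8$, and $\QQ(P)$ is not retract rational
by \ref{fact:retract} and \ref{fact:abelian}. The coordinates $a_1$ and
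$a_2$ identify $P$ with $C_8\wr C_2$. This proves (i).

Now let $\Gamma=D_8$. Inflation along $\pi$ is injective because $\pi$
splits, and it maps $B_0(H)$ into $B_0(P)$ because $\pi$ sends abelian
subgroups to abelian subgroups. Thus $B_0(P)\ne0$ by
Lemma~\ref{lem:B0}. By \ref{fact:B0}, $\overline k(P)$ is not retract
rational over $\overline k$. As retract rationality is preserved by
extension of the ground field, $k(P)$ is not retract rational over
$k$. This proves (ii).
\end{proof}

\section{Generic polynomials for some reflection groups}

For a divisor $d$ of $m$, the imprimitive reflection group $G(m,d,3)$
is isomorphic to
\[
\{(a_1,a_2,a_3)\in(\ZZ/m)^3:a_1+a_2+a_3\equiv0\bmod d\}\rtimes S_3 .
\]
Theorem~\ref{thm:main} decides the existence of a generic polynomial
for an infinite family of these groups.

\begin{corollary}
Let $m=8n$ with $\gcd(n,6)=1$, and let $d\mid m$. Then $G(m,d,3)$ has a
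generic polynomial over $\QQ$ if and only if $d$ is even.
\end{corollary}

\begin{proof}
Since $3\nmid m$, the triples $(c,c,c)$ with $c\equiv0\bmod d$ form a
central complement of $G(m,m,3)$ in $G(m,d,3)$. Therefore
\[
G(m,d,3)\cong\bigl(C_n^2\rtimes G(8,8,3)\bigr)\times C_{m/d}.
\]
The first factor has a retract rational invariant field by
Theorem~\ref{thm:main}, \ref{fact:product} and \ref{fact:abelian}. By
\ref{fact:retract}--\ref{fact:abelian}, the same holds for the product
if and only if $8\nmid m/d$.
\end{proof}

Our examples concern only the prime $2$, and their Sylow subgroups are
not normal. We have not decided the question of the introduction for
odd primes or for normal Sylow subgroups. A natural test case for the
latter is the Frobenius group $N\rtimes C_3$ of order $192$ over $\QQ$,
where the role of $\Gr(2,5)$ is taken by its double cover $Z/C_3$. We
also do not know whether $G(16,16,3)$ has a generic polynomial over
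$\QQ$.

\end{document}
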